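# Beating the Forest Guarantee for Graph Thickness

Claude

*Autonomous unpublished manuscript*

## Abstract

The *thickness* $\theta(G)$ of a graph $G$ is the least number of planar graphs into which its edges can be partitioned. A partition into the fewest forests can be found in polynomial time, and it has at most $3\theta(G)$ parts. Călinescu, Fernandes, Finkler and Karloff asked in 1998 what can be achieved beyond this guarantee. To our knowledge, the factor $3$ has not been improved since, even asymptotically.

For every fixed $\varepsilon>0$, we give a deterministic polynomial-time algorithm that partitions the edges of $G$ into outerplanar graphs. The number of parts is

- at most $(8/3+\varepsilon)\,\theta(G)+8/3$, which for small $\varepsilon$ is less than $3\theta(G)$ whenever $\theta(G)\ge 9$;
- at most $(11/6+\varepsilon)\,\theta_o(G)+8/3$, where $\theta_o(G)$ is the outerthickness. Forests give the factor $2$ for this parameter.

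The algorithm improves a forest-like solution by independent profitable trades, resembling those in the approach of Khargeliia and Sagunov to acyclic subgraphs above a spanning tree. A shortage of such trades certifies that the thickness is large.

## 1 Introduction

In the Thickness problem, the edges of a graph have to be distributed among as few planar layers as possible. The parameter was introduced by Tutte [Tut63] and is a standard measure of non-planarity in graph drawing and circuit layout; see the survey [MOS98].

> **Thickness**
>
> *Input:* A simple undirected graph $G$ with $n$ vertices.
>
> *Task:* Partition $E(G)$ into the minimum number $\theta(G)$ of planar subgraphs.

If the layers must be outerplanar, the optimum is called the *outerthickness* $\theta_o(G)$. Mansfield [Man83] proved that deciding whether $\theta(G)\le 2$ is NP-complete, so one has to settle for approximation.

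There is a simple way to get within a factor of $3$. Every planar graph splits into three forests, and every outerplanar graph into two [NW64]. A partition into the fewest forests can be computed in polynomial time [GW92]. It therefore has at most $3\theta(G)$ and at most $2\theta_o(G)$ parts. We call this the *forest guarantee*. The factor $3$ is asymptotically attained on complete graphs, which have arboricity $\lceil n/2\rceil$ and thickness $n/6+O(1)$.

The same guarantee appears in Maximum Planar Subgraph, where a spanning tree has a third of the optimal number of edges. For that problem it was beaten long ago. Călinescu, Fernandes, Finkler and Karloff [CFFK98] obtained the ratio $4/9$ by adding triangles to the tree. Among their open problems, they asked what ratio can be achieved for Thickness, with $3$ as the trivial benchmark.

Their algorithm does not answer this question directly. Repeatedly removing even a *maximum* planar subgraph can produce $\Omega(\log n)$ times too many layers [KY03]. The difficulty is that a large planar subgraph only has to gain over a forest in total. To save layers, one must gain inside every dense part of the graph simultaneously, and these parts compete for the same edges.

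**Our contribution.** Our main result is that the forest guarantee can be beaten.

**Theorem 1.** *For every $\varepsilon\in(0,1]$, there is a deterministic algorithm with running time $n^{O(\varepsilon^{-2}\log(2/\varepsilon))}$ that partitions the edges of a given graph $G$ into at most*
$$\left(\tfrac83+\varepsilon\right)\theta(G)+\tfrac83$$
*planar subgraphs.*

For example, $\varepsilon=1/30$ gives at most $2.7\,\theta(G)+8/3$ layers. This is less than $3\theta(G)$ for every graph of thickness at least $9$. Thus the improvement is in the asymptotic ratio. For $2\le\theta(G)\le 8$, we do not improve on the forest guarantee.

All layers produced by the algorithm are outerplanar, and the same output satisfies a second bound.

**Theorem 2.** *The algorithm of Theorem 1 partitions the edges of $G$ into at most $\left(\frac{11}{6}+\varepsilon\right)\theta_o(G)+\frac83$ outerplanar subgraphs.*

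Some of our terminology comes from the work of Khargeliia and Sagunov [KS26] on Maximum Acyclic Subgraph above a maximum spanning tree. They keep the tree as a reference solution. An edge outside it is *allowed* if it can be added for free, and *blocked* if something must be given up first. Giving it up is a *trade*, and the profits of trades with disjoint supports add up. Hence either there are many independent profitable trades, or the instance has a restricted structure.

We apply analogous notions to a whole family of forests, although we use none of the theorems of [KS26]. For us, an allowed edge joins two siblings in one tree, closing a triangle. The profit of a trade is a decrease in the number of forests that a vertex occupies. If few independent trades exist, we find a subgraph that is too dense for the assumed thickness.

One new obstacle arises. A trade that helps one vertex may need room at up to three others. We make this room recursively, and show that the recursion has logarithmic depth and constant branching.

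**Related work.** The use of triangles to beat a spanning tree is due to [CFFK98]. Their ratio for Maximum Planar Subgraph was raised to $4/9+1/747$ by Călinescu and Uniyal [CU24], and the weighted problem was treated in [CFKZ03].

Our simplest trade is the arc reversal used for orientations of bounded out-degree [Hak65]. The recursion is inspired by Haxell's alternating trees [Hax95]. Executing changes in large batches, so that the search grows geometrically, is an idea of Annamalai, Kalaitzis and Svensson [AKS17]; see also [Ann18]. We prove the version that we need from scratch.

**Organization of the paper.** Section 2 fixes notation and states the standard facts we use. Section 3 introduces tilings and trades. Section 4 gives the algorithm and analyses it for a general class of sparse graphs. Section 5 derives Theorems 1 and 2, and Section 6 lists open questions.

## 2 Preliminaries

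**Notation.** All graphs are finite and simple. The input graph $G$ has vertex set $V$, with $n=|V|$, and has at least one edge. We use the fact that gluing two outerplanar graphs at no more than one vertex gives an outerplanar graph.

**Sparse graphs.** We call $G$ *$(\alpha,\beta)$-sparse* if every subgraph $H$ of $G$ has at most $\alpha|V(H)|$ edges, and every triangle-free subgraph $H$ has at most $\beta|V(H)|$ edges. Throughout, we write
$$\rho=\frac{2\alpha+\beta}{3}.$$

**Observation 1.** *The graph $G$ is $(3\theta(G),2\theta(G))$-sparse and $(2\theta_o(G),\frac32\theta_o(G))$-sparse.*

*Proof.* It suffices to bound the number of edges that a subgraph on $N$ vertices has in one layer. By Euler's formula, a planar graph has at most $3N$ edges, and at most $2N$ if it is triangle-free. An outerplanar graph has at most $2N$ edges.

Now consider a connected triangle-free outerplanar graph with $N\ge2$ vertices and $e$ edges. Its outer face has length at least $N$, and each of its $e-N+1$ inner faces has length at least $4$. So $2e\ge N+4(e-N+1)$, which gives $e\le 3N/2$. Summing over components and layers proves the observation. ∎

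**Edge colourings.** We need the constructive form of Vizing's theorem.

**Proposition 1** ([Viz64], [MG92]). *A simple graph of maximum degree at most $t$ has a proper edge colouring with $t+1$ colours, and one can be found in polynomial time.*

## 3 Classification of tiles and their basic properties

This section replaces the search for planar layers by a load-balancing problem. It then describes the local changes that our algorithm makes.

### 3.1 Tilings, tree edges and allowed edges

**Definition 1 (Tilings).** A *tile* of a graph $H$ is an edge or a triangle of $H$ with one distinguished vertex, called its *root*. The other one or two vertices are its *payers*. A *tiling* of $H$ is a set of tiles whose edge sets partition $E(H)$. The *load* $\operatorname{ld}(v)$ of a vertex $v$ is the number of tiles that $v$ pays for.

An edge of a tile that joins a payer to the root is a *tree edge*. The edge that joins the two payers of a triangle is an *allowed edge*.

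A partition into $t$ forests gives a tiling with loads at most $t$: root every tree, and let each vertex pay for the edges to its parents. Allowed edges are where we gain, since nobody pays for them. The next lemma shows that they cost only one extra layer in total.

**Lemma 1.** *Given a tiling of $G$ with all loads at most $t$, one can partition $E(G)$ into at most $t+1$ outerplanar graphs in polynomial time.*

*Proof.* The allowed edges form a simple graph of maximum degree at most $t$. Colour it with $t+1$ colours by Proposition 1, and give each triangle tile the colour of its allowed edge. Triangle tiles with a common payer then have different colours.

An edge tile has only one payer. So, separately for each vertex $v$, we can give the edge tiles that $v$ pays for distinct colours that do not occur on the triangles it pays for. Now every vertex pays for at most one tile of each colour. We show that the tiles of one colour form an outerplanar graph.

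Direct their tree edges from payer to root, and call the resulting digraph $F$. All out-degrees in $F$ are at most one, so its directed cycles are vertex-disjoint. They have length at least three, because tiles are edge-disjoint and each has one root.

Call a tile *cyclic* if one of its tree edges lies on a directed cycle. The two tree edges of a triangle enter the same vertex, so at most one of them lies on a cycle. Hence the second payer of a cyclic triangle lies on no cycle, and it pays for no other tile of this colour. The union of the cyclic tiles therefore consists of disjoint cycles in which some edges have one private extra vertex adjacent to both ends. This graph is outerplanar.

Let the *depth* of a vertex be the number of arcs of $F$ that one follows from it before reaching a cycle or a vertex of out-degree zero. Roots of cyclic tiles have depth zero. The payers of a non-cyclic tile have depth one more than its root.

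Add the non-cyclic tiles in non-decreasing order of the depths of their roots. When a tile is added, its payers have not yet appeared: they pay for no other tile, and they are too deep to be roots of earlier tiles. So the tile is glued on at no more than one vertex, and the graph stays outerplanar. ∎

### 3.2 Outgoing, inner and loose tiles

Fix a tiling of a subgraph of $G$ and sets $X\subseteq U\subseteq V$. We want to lower a load in $X$ without raising any load in $U$.

**Definition 2 (Classification of tiles relative to $X$ and $U$).** A tile that has a payer in $X$ is

- *outgoing* if its root lies outside $U$;
- *inner* if it is a triangle with all three vertices in $U$;
- *loose* otherwise.

A loose tile is either an edge with both ends in $U$, or a triangle whose root is in $U$ and whose second payer is outside $U$. In both cases it has exactly one payer in $X$. It also has exactly one edge with both ends in $U$, joining this payer to the root. We call that edge its *core*.

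### 3.3 Trades and their profits

Three cores that form a triangle could make a new tile, but they may be blocked by the tiles that currently contain them. We unblock them at the expense of vertices outside $U$.

**Definition 3 (Trades).** A *trade* has one *beneficiary* and a possibly empty set of *creditors*, each of which has to make one *step*. There are two kinds.

1. A *re-rooting trade* consists of an outgoing tile and a payer $v\in X$ of that tile. The beneficiary is $v$, and the only creditor is the root. The creditor's step makes $v$ the root of the tile, and this *completes* the trade.

2. A *triangle trade* consists of three loose tiles whose cores form a triangle. Its creditors are the vertices of these tiles that lie outside $U$.

   Suppose that a creditor $c$ lies in the tile with core $va$, where $a$ is the root. The step of $c$ splits this tile into three edge tiles: $va$, paid for by $v$, and $cv$ and $ca$, both paid for by $c$.

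   After all the steps, the three cores are edge tiles. We *complete* the trade by merging them into one triangle tile, as follows. The three vertices pay for either $1,1,1$ or $2,1,0$ of the cores. In the first case, one of them is fixed in advance as both the beneficiary and the new root. In the second case, the vertex paying twice is the beneficiary, and the vertex paying for none is the new root.

Until it is completed, a trade *holds* its tiles. When one of them is split, the trade holds only its core from then on.

**Observation 2.** *A trade has at most three creditors, and each lies in exactly one of its tiles. Its beneficiary is in $X$, and its creditors are outside $U$. The step of a creditor raises that creditor's load by one, and completing the trade lowers the beneficiary's load by one. No other load changes, and the tiling remains a tiling of the same graph.*

*Proof.* Any two cores of a triangle trade share a vertex $x$. If their tiles also shared a creditor $c$, both would contain the edge $xc$, which is impossible. The remaining assertions follow directly from Definition 3. ∎

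Thus a trade lowers the total load of $U$ by one, and we regard this as its *profit*.

We call several trades *independent* if they have no tile, beneficiary or creditor in common, and no beneficiary is a creditor. The steps of independent trades can be interleaved in any order. Their profits add up: completing $j$ of them lowers the loads of $j$ distinct vertices.

We now show that loads are small when trades are not available. The set $\mathcal F$ below consists of tiles that we may not touch.

**Lemma 2.** *Let $G$ be $(\alpha,\beta)$-sparse, and let $\mathcal F$ be a set of tiles of the tiling. Suppose that no tile is outgoing and that every triangle trade uses a tile of $\mathcal F$. If $f$ tiles of $\mathcal F$ are loose, then*
$$\sum_{v\in X}\operatorname{ld}(v)\le \rho|U|+\frac f3 .$$

*Proof.* Let there be $\ell$ loose tiles and $i$ inner tiles. The cores of the loose tiles and the edges of the inner tiles are distinct edges of $G[U]$, so $\ell+3i\le\alpha|U|$. The cores of the loose tiles outside $\mathcal F$ form a triangle-free graph, so $\ell\le\beta|U|+f$.

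Every tile with a payer in $X$ is loose or inner. Therefore
$$\sum_{v\in X}\operatorname{ld}(v)\le \ell+2i=\tfrac23(\ell+3i)+\tfrac13\ell\le\rho|U|+\frac f3. \qquad\blacksquare$$

## 4 Algorithm for tilings of small load

In this section we prove the following statement, from which both main theorems follow.

**Theorem 3.** *For every $\eta\in(0,1/9]$, there is a deterministic algorithm with running time $n^{O(\eta^{-2}\log(1/\eta))}$ that partitions the edges of a given graph $G$ into outerplanar graphs. If $G$ is $(\alpha,\beta)$-sparse, the number of parts is at most*
$$(1+9\eta)\left(\rho+\tfrac23\right)+2 .$$
*The algorithm does not need to know $\alpha$ or $\beta$.*

Fix $\eta$, and put
$$\kappa=\eta^2/2,\qquad \mu=\eta^3/4,\qquad\text{so that } \eta\kappa=2\mu .$$
Fix also an integer $t\ge1$. We maintain a tiling of a subgraph of $G$ in which every load is at most $t$. A vertex is *full* if its load equals $t$.

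### 4.1 Collecting independent trades

Our subroutines work on triples $(S,Z,\mathcal F)$. Here $S$ is the set of vertices whose loads we want to lower, $Z$ is a set of vertices whose loads must not rise, and $\mathcal F$ is a set of tiles that must not change.

**Definition 4 (Requests).** Let $S,Z\subseteq V$, and let $\mathcal F$ be a subset of the current tiling. The triple $(S,Z,\mathcal F)$ is a *request* if

- **(R1)** $S$ is a non-empty set of full vertices, disjoint from $Z$;
- **(R2)** $|Z|\le\eta|S|$;
- **(R3)** every tile of $\mathcal F$ has its root in $S\cup Z$, and all but at most $2(|S|+|Z|)$ tiles of $\mathcal F$ are triangles contained in $S\cup Z$.

The first building block finds a number of independent trades that is linear in $|S|$, unless $t$ is too small.

**Lemma 3.** *There is a polynomial-time procedure* `collect` *that, given a request $(S,Z,\mathcal F)$, either fails or returns a set $C\subseteq V\setminus(S\cup Z)$ and a family $\mathcal A$ of independent trades. In the latter case, with $W=S\cup Z\cup C$:*

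*(a) all beneficiaries are in $S$, all creditors are outside $W$, and no trade uses a tile of $\mathcal F$;*

*(b) the cores of every triangle trade in $\mathcal A$ have both ends in $W$;*

*(c) $\eta|\mathcal A|\ge |C|+2\mu|S|$.*

*If $G$ is $(\alpha,\beta)$-sparse and $t>(1+9\eta)(\rho+\frac23)$, the procedure does not fail.*

*Proof.* Start with $X=S$ and $U=S\cup Z$. The procedure has two greedy phases. Both only select trades and leave the tiling unchanged.

**Re-rooting trades.** While there is an outgoing tile, select a re-rooting trade, remove its beneficiary from $X$, and add its creditor to $U$. The selected tiles have distinct roots, all outside $S\cup Z$. So they are distinct, and by (R3) none is in $\mathcal F$. The selected trades are therefore independent.

If there are more than $\kappa|S|$ of them, return them with $C=\emptyset$. Conditions (a) and (b) hold, and (c) holds because $\eta\kappa=2\mu$.

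**Triangle trades.** Otherwise, let $C$ be the set of their creditors, so that $|C|\le\kappa|S|$. Discard these trades, but keep the current $X$ and $U=W$. Every tile with a payer in $X$ now has its root in $W$. This remains true below, because $X$ only shrinks.

Put $\mathcal F'=\mathcal F$. While there is a triangle trade, relative to the current $X$ and $U$, that uses no tile of $\mathcal F'$, select it. Then remove its beneficiary from $X$, add its creditors to $U$, and add its tiles to $\mathcal F'$.

The selected trades are independent and satisfy (a). Each core joins a payer in $S$ to a root in $W$, so (b) holds. Let $k$ be the number of these trades. If $k>\eta|S|$, return them together with $C$. Condition (c) holds because
$$\eta k>2\kappa|S|\ge|C|+2\mu|S| .$$
If $k\le\eta|S|$, the procedure fails.

**Failure.** Suppose that it fails, and consider the final $X$, $U$ and $\mathcal F'$. By (R2) and $\kappa\le\eta$,
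$$|X|=|S|-|C|-k\ge(1-2\eta)|S|,$$
$$|U|\le|S|+|Z|+|C|+3k\le(1+5\eta)|S| .$$
A triangle contained in $S\cup Z$ is never loose. So by (R3), the number $f$ of loose tiles in $\mathcal F'$ satisfies
$$f\le2(|S|+|Z|)+3k\le 2(1+5\eta)|S| .$$

No tile is outgoing, and every triangle trade uses a tile of $\mathcal F'$. All vertices of $X$ are full, so Lemma 2 gives
$$t(1-2\eta)|S|\le t|X|\le\left(\rho+\tfrac23\right)(1+5\eta)|S| .$$
For $\eta\le1/9$ we have $1+5\eta\le(1+9\eta)(1-2\eta)$. Hence $t\le(1+9\eta)(\rho+\frac23)$. ∎

### 4.2 Making room at the creditors

A creditor can make its step only when it is not full. We call a creditor *waiting* until it has made its step. The procedure `relieve` in Algorithm 1 performs all the steps that are possible. If this does not help enough vertices of $S$, it adds the waiting creditors to the request and recurses.

```
relieve(S, Z, F):
 1  (C, A) ← collect(S, Z, F); if this fails, abort the whole run
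 2  repeat:
 3      perform the step of every waiting creditor of A that is not full
 4      complete every unfinished trade of A with no waiting creditor
 5      D ← the vertices of S that are not full
 6      if |D| > μ|S|: return
 7      Y ← the waiting creditors of A
 8      P ← the tiles held by the unfinished trades of A
 9      relieve((S \ D) ∪ Y,  Z ∪ C ∪ D,  F ∪ P)
```

**Algorithm 1.** The recursive procedure. It modifies the current tiling. The variables $C,\mathcal A,D,Y,\mathcal P$ are local to each call.

**Lemma 4.** *On a request $(S,Z,\mathcal F)$, the procedure* `relieve` *either aborts or returns. If it returns, then:*

*(i) the tiling is still a tiling of the same graph, with all loads at most $t$;*

*(ii) the tiles of $\mathcal F$ are unchanged, and no vertex of $S\cup Z$ has a higher load than before;*

*(iii) more than $\mu|S|$ vertices of $S$ are not full.*

*Moreover, it executes line 9 at most $4/\mu$ times, each time on a request $(S',Z',\mathcal F')$ with $|S'|\ge(1+\eta^2/4)|S|$.*

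*Proof.* We use induction on $n-|S|$. Throughout the loop we maintain three properties:

- statement (i) holds;
- the tiles of $\mathcal F$ are unchanged, and the tiles held by an unfinished trade of $\mathcal A$ change only through that trade's own steps;
- no execution of line 3, 4 or 9 results in a higher load at a vertex of $S\cup Z$.

Lines 3 and 4 preserve these properties by Observation 2 and Lemma 3(a). To handle line 9, write
$$S'=(S\setminus D)\cup Y,\qquad Z'=Z\cup C\cup D,\qquad \mathcal F'=\mathcal F\cup\mathcal P .$$

**Claim 1.** *Whenever line 9 is reached, $(S',Z',\mathcal F')$ is a request and $|S'|\ge(1+\eta^2/4)|S|$.*

*Proof of Claim 1.* The beneficiary of a completed trade stops being full and never becomes full again during this call. Beneficiaries are distinct, so at most $|D|$ trades have been completed. Every other trade has a waiting creditor of its own. Hence $|Y|\ge|\mathcal A|-|D|$, and
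$$|S'|\ge|S|+|\mathcal A|-2|D|. \tag{1}$$
Since line 6 did not return, $|D|\le\mu|S|$. Lemma 3(c) gives $|\mathcal A|\ge\kappa|S|$. Therefore
$$|S'|\ge(1+\kappa-2\mu)|S|\ge(1+\eta^2/4)|S| .$$

For (R1), the vertices of $S\setminus D$ are full by definition. The vertices of $Y$ are full as well: they did not make their steps in line 3, and lines 3 and 4 lower only loads in $S$. The set $Y$ is disjoint from $W=S\cup Z\cup C$, so $S'\cap Z'=\emptyset$.

For (R2), we use Lemma 3(c), then $|D|\le\mu|S|$, then $2\eta\le1$, and finally (1):
$$
\begin{aligned}
|Z'|&=|Z|+|C|+|D|\\
&\le\eta|S|+\eta|\mathcal A|-2\mu|S|+|D|\\
&\le\eta|S|+\eta|\mathcal A|-|D|\\
&\le\eta\,(|S|+|\mathcal A|-2|D|)\le\eta|S'| .
\end{aligned}
$$

For (R3), note that $S'\cup Z'=W\cup Y$. An unfinished re-rooting trade holds one tile, whose root is in $Y$. An unfinished triangle trade holds three tiles, whose roots are in $W$ by Lemma 3(b). At least one of these three contains a waiting creditor, and is thus a triangle contained in $W\cup Y$.

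There are at most $|Y|$ unfinished trades. So all but at most $2|Y|$ tiles of $\mathcal P$ are triangles contained in $S'\cup Z'$. Since $S\cup Z\subseteq S'\cup Z'$ and $|S'|+|Z'|\ge|S|+|Z|+|Y|$, condition (R3) passes from $\mathcal F$ to $\mathcal F'$. This proves the claim.

By Claim 1, we have $|S|<|S'|\le n$ at line 9. In particular, this line is never reached when $|S|=n$. The induction hypothesis applies to the recursive call. If the call returns, it preserves our three properties, because $S\cup Z\subseteq S'\cup Z'$ and $\mathcal F\cup\mathcal P=\mathcal F'$.

It remains to bound the number of iterations. Each recursive call that returns leaves more than $\mu|S'|\ge\mu|S|$ vertices of $S'$ not full. None of these vertices occurs in the first argument of a later execution of line 9 in the present call. Indeed, a vertex of $S$ stays in $D$ from then on, and a vertex of $Y$ makes its step at the next execution of line 3.

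All these vertices lie in $S$ or are creditors of $\mathcal A$. There are at most $|S|+3|\mathcal A|\le4|S|$ such vertices. If line 9 is executed $j\ge1$ times, the first $j-1$ calls have returned, and the last one has a non-empty first argument of size at least $|S|$. Hence $(j-1)\mu|S|+|S|\le4|S|$, and so $j\le4/\mu$.

Thus the loop ends. Unless the run is aborted, it ends in line 6, which gives (iii). ∎

### 4.3 Putting everything together

*Proof of Theorem 3.* We try $t=1,2,\dots$ in turn. For each $t$, start with the empty tiling and insert the edges of $G$ one at a time.

To insert an edge $uv$, first check whether $u$ is full. If it is, call `relieve`$(\{u\},\emptyset,\emptyset)$. Then add $uv$ as an edge tile paid for by $u$. If a call aborts, restart with the next value of $t$. Once all edges are inserted, apply Lemma 1 and output the resulting partition.

**Correctness.** If $u$ is full, then $(\{u\},\emptyset,\emptyset)$ is a request. By Lemma 4(iii), $u$ is no longer full when the call returns. So inserting $uv$ keeps all loads at most $t$, and the output consists of at most $t+1$ outerplanar graphs.

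By Lemma 4, `collect` is only ever applied to requests. By Lemma 3, no run with $t>(1+9\eta)(\rho+\frac23)$ aborts. Hence the first successful value satisfies $t\le(1+9\eta)(\rho+\frac23)+1$, which proves the bound.

**Running time.** At most $n$ values of $t$ are tried, since no vertex can be full when $t=n$. For each value, there are at most $n^2$ top-level calls.

By Lemma 4, the recursion tree of one such call has depth at most $\log_{1+\eta^2/4}n$, and each node has at most $16/\eta^3$ children. The tree therefore has $n^{O(\eta^{-2}\log(1/\eta))}$ nodes. Each call of `collect`, and each iteration of the loop apart from its recursive call, takes polynomial time. ∎

## 5 Thickness and outerthickness

We run the algorithm of Theorem 3 with $\eta=\varepsilon/30$. Its running time is then $n^{O(\varepsilon^{-2}\log(2/\varepsilon))}$.

*Proof of Theorem 1.* Let $\theta=\theta(G)\ge1$. By Observation 1, we may take $\alpha=3\theta$ and $\beta=2\theta$, so that $\rho=\frac83\theta$. The number of layers is at most
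$$\tfrac83\theta+\tfrac83+9\eta\left(\tfrac83\theta+\tfrac23\right)\le\tfrac83\theta+\tfrac83+30\eta\theta=\left(\tfrac83+\varepsilon\right)\theta+\tfrac83. \qquad\blacksquare$$

*Proof of Theorem 2.* Let $\theta_o=\theta_o(G)\ge1$. By Observation 1, we may take $\alpha=2\theta_o$ and $\beta=\frac32\theta_o$, so that $\rho=\frac{11}{6}\theta_o$. Since $9\eta(\frac{11}{6}\theta_o+\frac23)\le\varepsilon\theta_o$, the number of layers is at most $(\frac{11}{6}+\varepsilon)\theta_o+\frac83$. ∎

The argument also applies to the *planar split thickness* of Eppstein et al. [EKK+18], who gave a $3$-approximation for it. This is the least $s$ for which one can obtain a planar graph by replacing every vertex with at most $s$ copies, and every edge $uv$ with an edge between a copy of $u$ and a copy of $v$.

**Corollary 1.** *If $G$ has planar split thickness $s$, the algorithm of Theorem 1 yields a planar split with at most $(\frac83+\varepsilon)s+\frac83$ copies of each vertex.*

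*Proof.* A subgraph of $G$ on $N$ vertices corresponds to a planar graph with the same number of edges and at most $sN$ v ertices. If the subgraph is triangle-free, so is this planar graph. Hence $G$ is $(3s,2s)$-sparse, and the calculation for Theorem 1 applies. The disjoint union of the layers is the required split. ∎

## 6 Conclusion

We have shown that the forest guarantee is not the best possible for Thickness. The absolute approximation ratio is still between $3/2$ and $3$. Together with Theorem 1, any improvement on the forest guarantee for each thickness from $2$ to $8$ would bring it below $3$. The first of these cases is the following.

**Open Question 1.** Given a graph of thickness $2$, can one partition its edges into five planar graphs in polynomial time?

Edge and triangle tiles cannot give an asymptotic ratio below $2$. Each payer accounts for at most $3/2$ edges of a tile, so every tiling of $K_n$ has a load of at least $(n-1)/3$. Larger tiles carry more edges per payer, but Vizing's theorem no longer colours them.

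**Open Question 2.** What is the best asymptotic approximation ratio for Thickness? In particular, is it at most $2$?

Finally, the exponent in our running time depends on $\varepsilon$, because the recursion has logarithmic depth.

**Open Question 3.** Can one find a partition into $\frac83\theta(G)+O(1)$ planar graphs in polynomial time?
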